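\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\BK}{\mathcal{BK}}
\newcommand{\OO}{\mathrm O}
\newcommand{\OG}{\mathrm{OG6}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\gram}[3]{\left(\begin{smallmatrix}#1&#2\\#2&#3\end{smallmatrix}\right)}

\title[Weyl groups and O'Grady's sixfolds]{Weyl groups and symplectic birational transformations of O'Grady's sixfolds}
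\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of the classification, due to Grossi, Onorati and Veniani, of the isometries of finite order induced by symplectic birational transformations on manifolds of type \(\OG\). One argument, valid for all finite groups, shows that the coinvariant sublattice is a root lattice and that the group lies in its Weyl group. The proof also yields two cases, of orders \(6\) and \(12\), that must be added to the original table.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be an irreducible holomorphic symplectic manifold of type \(\OG\), that is, a deformation of O'Grady's sixfold \cite{OGrady}. Rapagnetta \cite{Rapagnetta} identified \(H^2(X,\IZ)\), with its Beauville--Bogomolov--Fujiki form, as the lattice
\[
 \bL = 3\bU\oplus 2[-2].
\]
Grossi, Onorati and Veniani \cite{GOV} studied how symplectic birational transformations of finite order act on \(\bL\). The three theorems below are theirs, except for a correction to the third. The purpose of this paper is to prove them in a simpler way.

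The first two theorems restrict the action.

\begin{theorem}[\S\ref{proof:aut}]\label{thm:aut}
If \(f\) is a symplectic automorphism of finite order of a manifold of type \(\OG\), then \(f\) induces the identity on \(\bL\).
\end{theorem}

\begin{theorem}[\S\ref{proof:bir}]\label{thm:bir}
If \(f\) is a symplectic birational transformation of finite order of a manifold of type \(\OG\), then \(f\) induces the identity on \(\bL^\sharp=\bL^\vee/\bL\).
\end{theorem}

The main theorem is the classification. We write \(\bL^g\) for the invariant sublattice of an isometry \(g\), \(\bL_g\) for its orthogonal complement, and \(|g|\) for the order of \(g\).

\begin{theorem}[\S\ref{proof:main}]\label{thm:main}
Let \(g\in\OO(\bL)\) have finite order. Then \(g\) is induced by a symplectic birational transformation of some manifold of type \(\OG\) if and only if \((\bL_g,\bL^g)\) is one of the pairs in Table~\ref{tab:main}. If so, \(|g|\) is one of the orders listed next to that pair, so that
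\[
 |g|\in\{1,2,3,4,5,6,8,10,12\},
\]
and
\begin{equation}\label{eq:det}
 |\det(\bL^g)|=|\det(\bL)\cdot\det(\bL_g)|.
\end{equation}
Each of the \(21\) triples \((\bL_g,\bL^g,|g|)\) in the table occurs.
\end{theorem}

Table~\ref{tab:main} differs in three places from the table in the arXiv version of \cite{GOV}, to which all our references to that paper apply. The two rows marked \(*\) are missing there. The ``only if'' part of \cite[Theorem~1.3]{GOV} is therefore false as printed, and Remark~\ref{rem:missing} gives explicit counterexamples. In the row marked \(\dagger\), the invariant sublattice is misprinted there as \(2[2]\oplus[6]\), which contradicts \eqref{eq:det}. All other entries agree up to isometry.

The idea of the proof is to replace \(\bL^g\) by a negative definite lattice with the same discriminant form. Then \(g\) acts on a definite unimodular lattice of rank \(10\), whose isometry group is a reflection group. It follows that \(\bL_g\) is a root lattice and that \(g\) lies in its Weyl group, which gives Theorems~\ref{thm:aut} and~\ref{thm:bir} at once. A dimension count in \(\IF_2^6\) then decides which root lattices occur.

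The order of \(g\) plays no role in this argument. In fact, we show that a finite group \(G\subset\OO(\bL)\) is induced by symplectic birational transformations if and only if \((\bL_G,\bL^G)\) is in Table~\ref{tab:main}, and that \(G\) then lies in the Weyl group of \(\bL_G\).

\subsection{Historical note}
The proof in \cite{GOV}, the only earlier one known to us, treats fifteen orders in turn. It enumerates \(m\)-elementary lattices by computer and then examines their embeddings, short vectors and isometries. We share its starting point, the lattice-theoretic criterion of \cite[\S2.6]{GOV}, which we reprove as Proposition~\ref{prop:criterion}. The connection between \eqref{eq:det} and divisibility was also observed in \cite[\S2.2 and \S3.1]{GOV}. No result of \cite{GOV} is assumed here.

Transferring a symplectic action to a definite lattice is the method of Kond\=o's proof \cite{Kondo} of Mukai's theorem on K3 surfaces; see also Mukai's appendix to that paper. Volpato \cite{Volpato} applied it with the lattice \(\bE_8\) to sigma models on tori, and Mongardi, Tari and Wandel \cite{MTW} did so for generalized Kummer manifolds. H\"ohn and Mason \cite{HM} describe the fixed-point sublattices of \(\bE_8\) by parabolic subgroups, as we do in rank \(10\). Our variation is to use first a definite lattice with the same discriminant form as \(\bL\). This preserves divisibilities and needs no prior knowledge of the action on \(\bL^\sharp\).

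For nonsymplectic automorphisms of prime order in type \(\OG\), see Grossi \cite{Grossi} and the corrigendum by Grossi and Muller \cite{GM}. General algorithms for classifications of this kind are developed in Muller's thesis \cite{Muller}. We have not compared our table with that thesis or with the journal version of \cite{GOV}, and we claim no priority for the corrections.

\subsection{Contents of the paper}
Section~\ref{sec:prelim} states the results that we quote and reduces the problem to lattice theory. Section~\ref{sec:proofs} contains the new argument.

\begin{table}[ht]
\caption{Coinvariant sublattices, invariant sublattices and orders.}\label{tab:main}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\toprule
\(\bL_g\) & \(\bL^g\) & \(|g|\) & \\
\midrule
\(0\) & \(\bL\) & \(1\) & \\
\(\bA_1\) & \(2\bU\oplus[2]\oplus2[-2]\) & \(2\) & \\
\(2\bA_1\) & \(\bU\oplus2[2]\oplus2[-2]\) & \(2\) & \\
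\(\bA_2\) & \(2\bU\oplus[6]\oplus[-2]\) & \(3\) & \\
\(3\bA_1\) & \(3[2]\oplus2[-2]\) & \(2\) & \\
\(\bA_2\oplus\bA_1\) & \(\bU\oplus[2]\oplus[6]\oplus[-2]\) & \(6\) & \\
\(\bA_3\) & \(\bU\oplus[2]\oplus[4]\oplus[-2]\) & \(4\) & \\
\midrule
\(\bA_2\oplus2\bA_1\) & \(2[2]\oplus[6]\oplus[-2]\) & \(6\) & \\
\(2\bA_2\) & \(\bU\oplus2[6]\) & \(3\) & \\
\(\bA_3\oplus\bA_1\) & \(2[2]\oplus[4]\oplus[-2]\cong3[2]\oplus[-4]\) & \(4\) & \\
\(\bA_4\) & \(\bU\oplus\gram426\) & \(5\) & \\
\(\bD_4\) & \(3[2]\oplus[-2]\) & \(2,4,6\) & \\
\midrule
\(2\bA_2\oplus\bA_1\) & \([2]\oplus2[6]\) & \(6\) & \(\dagger\) \\
\(\bA_3\oplus\bA_2\) & \([2]\oplus[4]\oplus[6]\) & \(12\) & \(*\) \\
\(\bA_4\oplus\bA_1\) & \([2]\oplus\gram426\) & \(10\) & \\
\(\bA_5\) & \([2]\oplus\gram424\) & \(6\) & \(*\) \\
\(\bD_5\) & \(2[2]\oplus[4]\) & \(4,8,12\) & \\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

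We treat genera in \S\ref{sub:lattices}, gluing in \S\ref{sub:embeddings} and Weyl groups in \S\ref{sub:isometries}. All the geometry is in \S\ref{sub:torelli}.

\subsection{Lattices}\label{sub:lattices}
Lattices are integral and nondegenerate, but not necessarily even. We put \(N_\IQ=N\otimes\IQ\), and \(N(k)\) is \(N\) with its form multiplied by \(k\). The discriminant group is \(N^\sharp=N^\vee/N\). If \(N\) is even, it carries a quadratic form with values in \(\IQ/2\IZ\), and isomorphisms of discriminant groups are required to respect this form. The \(\IF_2\)-dimension of the \(2\)-torsion of \(N^\sharp\) is denoted \(\ell_2(N)\).

We write \(\bU\) for the even hyperbolic plane and \([k]\) for the lattice generated by one vector of square \(k\). A \emph{root} is a vector of square \(-2\). A \emph{root lattice} is a negative definite lattice generated by roots, that is, a possibly empty orthogonal sum of lattices \(\bA_n,\bD_n,\bE_n\). In particular \(\bA_1=[-2]\).

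Let \(e_i,f_i\) (\(i=1,2,3\)) and \(a_1,a_2\) be the standard basis of \(\bL\): we have \(e_i\cdot f_i=1\), \(a_j^2=-2\), and all other products vanish. The nonzero elements of \(\bL^\sharp\) are the classes of \(a_1/2\), \(a_2/2\) and \((a_1+a_2)/2\), with squares
\begin{equation}\label{eq:squares}
 -\tfrac12,\quad-\tfrac12,\quad-1\pmod{2\IZ}.
\end{equation}

Two lattices are in the same \emph{genus} if they are isometric over \(\IR\) and over every \(\IZ_p\). The genus of an even lattice is determined by its signature and discriminant form \cite[Corollary~1.9.4]{Nikulin}. We use the following special case of Nikulin's existence theorem.

\begin{theorem}[{\cite[Corollary~1.10.2]{Nikulin}}]\label{thm:nikulin}
Let \(M\) be an even lattice of signature \((m_+,m_-)\). If \(n>\rank(M)\) and \(n\equiv m_--m_+\pmod 8\), then there is an even negative definite lattice \(K\) of rank \(n\) with \(K^\sharp\cong M^\sharp\).
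\end{theorem}

The next lemma is needed only in the last step, to identify \(\bL^g\).

\begin{lemma}\label{lem:genus}
Each lattice in the second column of Table~\ref{tab:main} is unique in its genus.
\end{lemma}
\begin{proof}
An indefinite lattice of rank at least \(3\) with \(|{\det}|<128\) is unique in its genus \cite[Chapter~15, Corollary~22]{CS}. This covers all but the last five rows. After dividing the form by \(2\), the remaining lattices are \([1]\oplus2[3]\) and four odd lattices of determinants \(6,5,3,2\). The first is \(T^\vee(3)\) for \(T=2[1]\oplus[3]\). Rescaling and duality respect genera, so it suffices to show that an odd positive definite lattice \(T\) of rank \(3\) and determinant \(d\in\{2,3,5,6\}\) is determined by its genus.

By classical reduction theory \cite{vdW}, \(T\) has a basis with \(v_1^2\le v_2^2\le v_3^2\), \(2|v_i\cdot v_j|\le v_i^2\) for \(i<j\), and \(v_1^2v_2^2v_3^2\le2d\). Suppose that \(v_1^2>1\). As \(T\) is odd, the three squares are \(2,2,3\), and \(d=6\). On the other hand,
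\[
 d=12+2xyz-3x^2-2y^2-2z^2,
\]
where \(x=v_1\cdot v_2\), \(y=v_1\cdot v_3\) and \(z=v_2\cdot v_3\) lie in \(\{0,\pm1\}\). This number is odd if \(x\neq0\) and at least \(8\) if \(x=0\), a contradiction.

Hence \(T\cong[1]\oplus\gram abc\), where we may assume \(0\le2b\le a\le c\). Then \(3a^2\le4d\), so \(a\in\{1,2\}\), and \(a\) and \(d\) determine \(b\) and \(c\). If \(d=2\), then \(a=1\). Otherwise let \(p\in\{3,5\}\) divide \(d\). The quotient of \(T/pT\) by its radical has determinant \(a\) up to squares. Since \(2\) is not a square modulo \(p\), the genus determines \(a\).
\end{proof}

\subsection{Primitive embeddings}\label{sub:embeddings}
We recall the gluing construction \cite[\S1.4--1.5]{Nikulin}. Let \(M\) and \(N\) be even lattices. The even overlattices \(L\supset M\oplus N\) of finite index in which \(M\) and \(N\) are primitive correspond, through \(\Gamma=L/(M\oplus N)\), to the isotropic subgroups \(\Gamma\subset M^\sharp\oplus N^\sharp\) that project injectively to both summands. Moreover \(L^\sharp\cong\Gamma^\perp/\Gamma\).

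The orthogonal projection of \(L\) to \(N_\IQ\) is the group \(P\) with \(N\subset P\subset N^\vee\) such that \(P/N\) is the image of \(\Gamma\) in \(N^\sharp\). Therefore
\begin{equation}\label{eq:dual}
 L^\vee\cap N_\IQ=P^\vee
\end{equation}
depends only on this image. We say that \(N\) is \emph{fully glued} in \(L\) if the image is all of \(N^\sharp\).

\begin{lemma}\label{lem:glue}
For a primitive nondegenerate sublattice \(N\subset\bL\) with orthogonal complement \(M\), the following are equivalent:
\begin{enumerate}
\item[(i)] \(N\) is fully glued;
\item[(ii)] \(|\det(M)|=4\,|\det(N)|\);
\item[(iii)] \(N\cap2\bL^\vee=2N\).
\end{enumerate}
If they hold, then \(M^\sharp\cong\bL^\sharp\oplus N(-1)^\sharp\), so the genus of \(M\) depends only on the isometry class of \(N\).
\end{lemma}
\begin{proof}
Since \(4|\Gamma|^2=|\det(M)\det(N)|\), both (i) and (ii) say that \(|\Gamma|=|\det(N)|\). By \eqref{eq:dual}, (i) is equivalent to \(2\bL^\vee\cap N_\IQ=2N\). This is (iii), because \(2\bL^\vee\subset\bL\) and \(N\) is primitive.

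Under (i), \(\Gamma\) is the graph of an isometric embedding \(N(-1)^\sharp\to M^\sharp\). Its image is nondegenerate, so \(M^\sharp\cong Q\oplus N(-1)^\sharp\), where \(Q\) is the orthogonal complement of the image. Then \(\Gamma^\perp=Q\oplus\Gamma\), whence \(Q\cong\bL^\sharp\).
\end{proof}

\subsection{Isometries}\label{sub:isometries}
For a finite group \(G\subset\OO(L)\), let \(L^G\) be the invariant sublattice and \(L_G=(L^G)^\perp\) the coinvariant sublattice. Both are primitive and nondegenerate. A root \(\alpha\in L\) defines the reflection \(x\mapsto x+(x\cdot\alpha)\alpha\). If \(N\subset L\) is a root lattice, the reflections in its roots generate its Weyl group \(W(N)\subset\OO(L)\), which fixes \(N^\perp\) pointwise.

\begin{lemma}\label{lem:rank10}
Let \(I\) be a negative definite unimodular lattice of rank \(10\), and let \(G\subset\OO(I)\) be a subgroup. Then \(I_G\) has a basis \(J\) of vectors of square \(-1\) or \(-2\) such that every element of \(G\) is a product of reflections in vectors of \(J\).
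\end{lemma}
\begin{proof}
By Kneser's classification \cite{Kneser} (see also \cite[Chapter~16]{CS}), \(I\) is isometric to \(10[-1]\) or \(\bE_8\oplus2[-1]\). Its vectors of square \(-1\) or \(-2\) form a root system \(\Phi\) of type \(B_{10}\) or \(E_8+B_2\). In both cases \(\Phi\) generates \(I\), and \(\OO(I)\) is the Weyl group of \(\Phi\).

Choose \(x\in I^G\otimes\IR\) general, so that \(\Phi\cap x^\perp\subset I_G\). Choose a base \(\Delta\) of \(\Phi\) whose closed chamber contains \(x\), and put \(J=\Delta\cap x^\perp\). The stabilizer of a point of the closed chamber is generated by the simple reflections fixing it \cite[Theorem~1.12]{Humphreys}. Thus \(G\) lies in the group generated by the reflections in \(J\). In particular \(G\) fixes \(J^\perp\) pointwise, so \(J\) spans \(I_G\) over \(\IQ\). Being part of the basis \(\Delta\) of \(I\), it is a basis of \(I_G\).
\end{proof}

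Call an element of \(W(N)\) \emph{elliptic} if it fixes no nonzero vector of \(N\).

\begin{lemma}\label{lem:orders}
For \(N\) in the first column of Table~\ref{tab:main}, the orders of the elliptic elements of \(W(N)\) are exactly those in the third column.
\end{lemma}
\begin{proof}
The elliptic elements of \(W(\bA_n)=\mathfrak S_{n+1}\) are the \((n+1)\)-cycles. For a sum of lattices \(\bA_{n_i}\), their order is therefore the least common multiple of the \(n_i+1\).

The group \(W(\bD_n)\) consists of the signed permutations with an even number of minus signs. A signed permutation has no nonzero fixed vector if and only if each of its cycles carries an odd number of minus signs, and such a cycle of length \(k\) has order \(2k\). So the cycle types of the elliptic elements are the partitions of \(n\) into an even number of parts. For \(n=4\) these are \((1,1,1,1)\), \((2,2)\), \((3,1)\), giving the orders \(2,4,6\). For \(n=5\) they are \((2,1,1,1)\), \((4,1)\), \((3,2)\), giving \(4,8,12\).
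\end{proof}

\subsection{Torelli theorem}\label{sub:torelli}
Manifolds need not be projective, and ``birational'' means bimeromorphic. Let \(X\) be of type \(\OG\), and identify \(H^2(X,\IZ)\) with \(\bL\) by a marking. A birational transformation is \emph{symplectic} if it fixes a generator \(\sigma\) of \(H^{2,0}(X)\). A subgroup of \(\OO(\bL)\) is \emph{induced} by a group of birational transformations if it is the image of that group for some \(X\) and some marking. Only finitely many birational transformations of \(X\) act trivially on \(\bL\) \cite[Proposition~9.1]{Huybrechts}, so a group inducing a finite group is finite.

Let \(\cK\subset\cP\subset H^{1,1}(X,\IR)\) be the K\"ahler cone and the positive cone. Let \(\BK\subset\cP\) be the union of the pullbacks of the K\"ahler cones under all birational maps from \(X\) to irreducible holomorphic symplectic manifolds. Put
\[
 \cW=\{w\in2\bL^\vee : w^2=-2\text{ or }w^2=-4\}.
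\]
These vectors are primitive in \(\bL\), because \(\bL\) is even. They are exactly the vectors of square \(-2\) or \(-4\) and divisibility \(2\). We quote four results.

\begin{enumerate}
\item[(T1)] No root of type \((1,1)\) is orthogonal to a K\"ahler class. The closure of \(\BK\) equals the closure of the connected component containing \(\cK\) of \(\cP\setminus\bigcup w^\perp\), where \(w\) runs over the vectors of type \((1,1)\) in \(\cW\) (Mongardi--Rapagnetta \cite[Theorem~1.2]{MR}).
\item[(T2)] Every isometry of \(\bL\) that preserves the orientation of positive definite \(3\)-spaces is a monodromy operator of \(X\) \cite[Theorem~1.4]{MR}.
\item[(T3)] A birational map of irreducible holomorphic symplectic manifolds induces on \(H^2\) a Hodge isometry which is a parallel transport operator. A Hodge isometry which is a parallel transport operator and sends some K\"ahler class to a K\"ahler class is induced by an isomorphism (Huybrechts, Verbitsky, Markman; see \cite[Theorems~3.1 and~1.3]{Markman}).
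\item[(T4)] Every \(\sigma\in\bL\otimes\IC\) with \(\sigma^2=0\) and \(\sigma\cdot\bar\sigma>0\) spans \(H^{2,0}(X)\) for some marked manifold \(X\) of type \(\OG\) \cite[Theorem~8.1]{Huybrechts}.
\end{enumerate}

Call a finite group \(G\subset\OO(\bL)\) \emph{admissible} if \(\bL_G\) is negative definite and \(\bL_G\cap\cW=\emptyset\).

\begin{proposition}[{cf.\ \cite[\S2.6]{GOV}}]\label{prop:criterion}
A finite group \(G\subset\OO(\bL)\) is induced by a group of symplectic birational transformations if and only if it is admissible. If it is induced by a group of symplectic automorphisms, then moreover \(\bL_G\) contains no root.
\end{proposition}
\begin{proof}
Suppose that \(G\) is induced on \(X\). Take \(\kappa\in\cK\) and put \(\omega=\sum_{g\in G}g(\kappa)\). Each summand lies in \(\BK\), so \(\omega\in\cP\). The invariant classes \(\operatorname{Re}\sigma,\operatorname{Im}\sigma,\omega\) span a positive definite \(3\)-space. Hence \(\bL_G\) is negative definite, of type \((1,1)\) and orthogonal to \(\omega\). Let \(w\in\cW\) be of type \((1,1)\). By (T1), after possibly changing its sign, \(w\) is positive on \(\cK\) and nonnegative on \(\BK\). Then \(w\cdot\omega>0\), so \(w\notin\bL_G\). In the case of automorphisms, \(\omega\) is a K\"ahler class, so \(\bL_G\) contains no root by (T1).

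Conversely, let \(G\) be admissible. Then \(\bL^G\otimes\IR\) contains a positive definite \(3\)-space. The isotropic vectors \(\sigma\in\bL^G\otimes\IC\) with \(\sigma\cdot\bar\sigma>0\) thus form a nonempty open subset of an irreducible quadric contained in no hyperplane. A very general one satisfies \(\sigma^\perp\cap\bL=\bL_G\). Let \(X\) be given by (T4) for this \(\sigma\). No vector of \(\cW\) is of type \((1,1)\), so \(\BK\) is dense in \(\cP\) by (T1).

Each \(g\in G\) fixes \(\sigma\) and a positive definite \(3\)-space pointwise. It is therefore a Hodge isometry preserving \(\cP\), and a monodromy operator by (T2). The open set \(g(\cK)\) meets \(\BK\), so there is a birational map \(\varphi\colon X\dashrightarrow Y\) such that \(\varphi_*\circ g\) sends a K\"ahler class to a K\"ahler class. By (T3), \(\varphi_*\circ g=\psi_*\) for an isomorphism \(\psi\colon X\to Y\). Then \(\varphi^{-1}\circ\psi\) induces \(g\), and it is symplectic because \(g(\sigma)=\sigma\).
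\end{proof}

\section{Proofs}\label{sec:proofs}

The main step is in \S\ref{sub:weyl}, and the first two theorems follow from it in \S\ref{proof:aut} and \S\ref{proof:bir}. We determine the possible root lattices in \S\ref{sub:roots} and complete the classification in \S\ref{proof:main}.

\subsection{Weyl groups}\label{sub:weyl}

\begin{proposition}\label{prop:weyl}
If \(G\subset\OO(\bL)\) is admissible, then \(\bL_G\) is a root lattice and \(G\subset W(\bL_G)\).
\end{proposition}
\begin{proof}
Put \(M=\bL^G\), \(N=\bL_G\), \(r=\rank(N)\) and \(\Gamma=\bL/(M\oplus N)\). The lattice \(M\) has signature \((3,5-r)\). By Theorem~\ref{thm:nikulin}, there is an even negative definite lattice \(K\) of rank \(10-r\) with \(K^\sharp\cong M^\sharp\). Fix such an isomorphism and view \(\Gamma\) as a subgroup of \(K^\sharp\oplus N^\sharp\). It defines an even negative definite overlattice \(L'\supset K\oplus N\) of rank \(10\), in which \(N\) is primitive. By \S\ref{sub:embeddings} and \eqref{eq:dual},
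\begin{equation}\label{eq:transfer}
 (L')^\sharp\cong\bL^\sharp
 \qquad\text{and}\qquad
 (L')^\vee\cap N_\IQ=\bL^\vee\cap N_\IQ .
\end{equation}
Let \(G\) act trivially on \(K\) and as before on \(N\). Its action on \(K^\sharp\oplus N^\sharp\) is the same as on \(M^\sharp\oplus N^\sharp\), so it preserves \(\Gamma\). Hence \(G\) acts on \(L'\).

By \eqref{eq:squares}, exactly one element \(\delta\in(L')^\sharp\) has square \(-1\) modulo \(2\IZ\), and it has order \(2\). The preimage \(I\subset(L')^\vee\) of \(\{0,\delta\}\) is therefore a \(G\)-stable integral lattice. It contains \(L'\) with index \(2\), so it is unimodular, and \(L'\) is the set of its vectors of even square. We have \(I_G=I\cap N_\IQ\). Let \(J\) be the basis of \(I_G\) given by Lemma~\ref{lem:rank10}.

Suppose that some \(\alpha\in J\) has square \(-1\). Then \(2\alpha\in L'\cap N_\IQ=N\). Moreover \(\alpha\in(L')^\vee\cap N_\IQ\), so \(\alpha\in\bL^\vee\) by \eqref{eq:transfer}. Thus \(2\alpha\in N\cap\cW\), contrary to admissibility.

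So every vector of \(J\) has square \(-2\), and therefore lies in \(L'\cap N_\IQ=N\). Since \(N\subset I_G\), the set \(J\) is a basis of \(N\), and \(N\) is a root lattice. By Lemma~\ref{lem:rank10}, each \(g\in G\) agrees on \(N\) with an element of \(W(N)\subset\OO(\bL)\). Both fix \(M\) pointwise, so they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:aut}}\label{proof:aut}
Let \(g\) be the isometry induced by \(f\). By Propositions~\ref{prop:criterion} and~\ref{prop:weyl}, \(\bL_g\) is generated by roots and contains no root. Hence \(\bL_g=0\), and \(g\) is the identity. \qed

\subsection{Proof of Theorem~\ref{thm:bir}}\label{proof:bir}
By the same propositions, the isometry induced by \(f\) is a product of reflections \(x\mapsto x+(x\cdot\alpha)\alpha\) in roots \(\alpha\in\bL\). Such a reflection changes each \(x\in\bL^\vee\) by a vector of \(\bL\). \qed

\subsection{Root sublattices}\label{sub:roots}
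The group \(2\bL^\vee\) is generated by the vectors \(2e_i,2f_i,a_j\). Hence
\[
 V=\bL/2\bL^\vee\cong\IF_2^6
\]
has the classes of the \(e_i,f_i\) as a basis, and the pairing of \(\bL\) modulo \(2\) is nondegenerate on it. By Lemma~\ref{lem:glue}, a primitive nondegenerate sublattice \(N\subset\bL\) is fully glued if and only if \(N/2N\to V\) is injective.

\begin{proposition}\label{prop:mod2}
Let \(N\subset\bL\) be a primitive root sublattice with \(N\cap\cW=\emptyset\). Then \(N\) is fully glued, and
\begin{equation}\label{eq:bound}
 \rank(N)\le5,\qquad \rank(N)+\ell_2(N)\le6 .
\end{equation}
\end{proposition}
\begin{proof}
Fix a basis of simple roots of \(N\), and suppose that their images in \(V\) are linearly dependent. Let \(S\) be a minimal set of simple roots with dependent images. Then \(w=\sum_{\alpha\in S}\alpha\) lies in \(2\bL^\vee\).

For \(\beta\in S\), the number of neighbours of \(\beta\) in the Dynkin diagram of \(S\) is \(w\cdot\beta+2\), which is even. The diagram is a forest, and a forest with an edge has a vertex with exactly one neighbour. So the roots of \(S\) are pairwise orthogonal, and \(w^2=-2|S|\). Their images span a totally isotropic subspace of \(V\) of dimension \(|S|-1\), whence \(|S|\le4\). As \(N\) is primitive, \(w/2\) is a nonzero element of \(\bL^\sharp\). Its square is \(-|S|/2\), so \eqref{eq:squares} forces \(|S|\in\{1,2\}\). But then \(w\in\cW\), a contradiction.

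Thus \(N/2N\) embeds in \(V\), and \(N\) is fully glued. The radical \((N\cap2N^\vee)/2N\) of \(N/2N\) has dimension \(\ell_2(N)\). It lies in the orthogonal complement of \(N/2N\) in \(V\), which has dimension \(6-\rank(N)\). This gives the second inequality. The first holds because \(\bL\) has signature \((3,5)\).
\end{proof}

\begin{proposition}\label{prop:models}
The root lattices satisfying \eqref{eq:bound} are those in the first column of Table~\ref{tab:main}. Each has a fully glued primitive embedding into \(\bL\). For every such embedding, the orthogonal complement is isometric to the lattice in the second column.
\end{proposition}
\begin{proof}
Put \(s(N)=\frac12(\rank(N)+\ell_2(N))\) and \(t(N)=\rank(N)-s(N)\). Both are additive in orthogonal sums, and \eqref{eq:bound} says that \(s+t\le5\) and \(s\le3\). The seven irreducible root lattices \(R\) of rank at most \(5\) are listed below with their values of \(s\) and \(t\). Forming all sums subject to the two bounds gives the first column of Table~\ref{tab:main}.

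\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccllc}
\toprule
\(R\) & \(s\) & \(t\) & \(S_1,\dots,S_t\) & basis of \(R^\perp\) & \(R^\perp\)\\
\midrule
\(\bA_1\) & 1 & 0 & none & \((1)\) & \([2]\)\\
\(\bA_2\) & 1 & 1 & \(\{1\}\) & \((2)\) & \([6]\)\\
\(\bA_3\) & 2 & 1 & \(\{1,2\}\) & \((1,1),\ (1,-1)\) & \([2]\oplus[4]\)\\
\(\bA_4\) & 2 & 2 & \(\{1,2\},\{2\}\) & \((0,2),\ (-2,0)\) & \(\gram426\)\\
\(\bA_5\) & 3 & 2 & \(\{1,2\},\{2,3\}\) & \((1,1,1),\ (1,1,-1),\ (1,-1,-1)\) & \([2]\oplus\gram424\)\\
\(\bD_4\) & 3 & 1 & \(\{1,2,3\}\) & \((1,1,0),\ (1,0,1),\ (0,1,1)\) & \(3[2]\)\\
\(\bD_5\) & 3 & 2 & \(\{1,2,3\},\{3\}\) & \((1,1,0),\ (1,1,2),\ (1,-1,0)\) & \(2[2]\oplus[4]\)\\
\bottomrule
\end{tabular}
\end{center}

The other columns describe an embedding of \(R\) into \(s\bU\oplus t[-2]\). Consider the roots
\[
 \alpha_i=e_i-f_i\quad(1\le i\le s),\qquad
 \beta_j=a_j+\sum_{i\in S_j}f_i\quad(1\le j\le t).
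\]
We have \(\alpha_i\cdot\beta_j=1\) for \(i\in S_j\), and all other products of distinct roots vanish. So these roots form the Dynkin diagram of \(R\). Together with the \(f_i\) they are a basis of \(s\bU\oplus t[-2]\), so the embedding is primitive. Their images in \(V\) are independent, because there are at most two sets \(S_j\), and these are nonempty and distinct.

The complement \(R^\perp\) in \(s\bU\oplus t[-2]\) consists of the vectors \(\sum x_i(e_i+f_i)+\sum z_ja_j\) with \(2z_j=\sum_{i\in S_j}x_i\). It is thus the group of all \(x\in\IZ^s\) for which these \(t\) sums are even, with the quadratic form
\[
 2\sum_{i=1}^s x_i^2-\frac12\sum_{j=1}^t\Bigl(\sum_{i\in S_j}x_i\Bigr)^2 .
\]
The last two columns give a basis in the coordinates \(x\) and its Gram matrix.

Now let \(N\) be any root lattice satisfying \eqref{eq:bound}. Then \(s(N)\le3\), and \(t(N)\le2\) because \(t(N)\le\frac12\rank(N)\). We can therefore embed the irreducible components of \(N\) into mutually orthogonal summands of \(3\bU\oplus2[-2]\). The resulting embedding of \(N\) is primitive and fully glued. Its complement is the sum of the lattices \(R^\perp\) and of \((3-s(N))\bU\oplus(2-t(N))[-2]\), which is the entry of Table~\ref{tab:main}. (For the second form of the entry for \(\bA_3\oplus\bA_1\), replace the basis \(u,v\) of \([4]\oplus[-2]\) by \(u+v,u+2v\).)

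For any other fully glued primitive embedding of \(N\), the complement is in the same genus by Lemma~\ref{lem:glue}, hence isometric to this one by Lemma~\ref{lem:genus}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}
Let \(G\subset\OO(\bL)\) be any finite group. Suppose that \(G\) is induced by symplectic birational transformations. It is admissible by Proposition~\ref{prop:criterion}, so \(\bL_G\) is a root lattice and \(G\subset W(\bL_G)\) by Proposition~\ref{prop:weyl}. By Propositions~\ref{prop:mod2} and~\ref{prop:models}, \(\bL_G\) is fully glued and \((\bL_G,\bL^G)\) is in Table~\ref{tab:main}.

Conversely, suppose that \((\bL_G,\bL^G)\) is in the table. Then \(\bL_G\) is negative definite and \(|\det(\bL^G)|=4\,|\det(\bL_G)|\). Lemma~\ref{lem:glue} gives \(\bL_G\cap2\bL^\vee=2\bL_G\). The vectors of \(\cW\) are primitive, so none lies in \(\bL_G\). Hence \(G\) is admissible, and it is induced by symplectic birational transformations by Proposition~\ref{prop:criterion}.

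Taking \(G=\langle g\rangle\) proves the equivalence in the theorem. If \(g\) is induced, then \eqref{eq:det} holds by Lemma~\ref{lem:glue}. Moreover \(g\) is an elliptic element of \(W(\bL_g)\), so its order is as stated by Lemma~\ref{lem:orders}.

Finally, fix a row of the table and an order listed in it. Embed the root lattice \(N\) of that row as in Proposition~\ref{prop:models}, and use Lemma~\ref{lem:orders} to choose an elliptic \(g\in W(N)\subset\OO(\bL)\) of that order. Then \(\bL^g=N^\perp\) and \(\bL_g=N\), so the triple occurs. \qed

\begin{remark}\label{rem:missing}
The five roots
\[
 e_1-f_1,\quad a_1+f_1+f_2,\quad e_2-f_2,\quad a_2+f_2+f_3,\quad e_3-f_3
\]
span a primitive copy of \(\bA_5\) in \(\bL\), and the product of the five reflections has order \(6\). Replacing the fourth root by \(a_2+f_3\) gives \(\bA_3\oplus\bA_2\) and a product of order \(12\). In both cases the span of the roots is the coinvariant sublattice. The roots are independent in \(V\), so this sublattice does not meet \(\cW\). Both isometries are therefore induced by symplectic birational transformations, by Proposition~\ref{prop:criterion} alone.

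In \cite[\S3.5]{GOV}, the lattice \(\bA_5\) is absent from the list of candidates for order \(6\). The lattice \(\bA_3\oplus\bA_2\) is listed for order \(12\), but is then discarded as having no isometry of that order.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{Grossi} A.~Grossi, \emph{Nonsymplectic automorphisms of prime order on O'Grady's sixfolds}, Rev. Mat. Iberoam. \textbf{38} (2022), 1199--1218.

\bibitem{GM} A.~Grossi and S.~Muller, \emph{Corrigendum to ``Nonsymplectic automorphisms of prime order on O'Grady's sixfolds''}, Rev. Mat. Iberoam. \textbf{42} (2026), 1589--1598.

\bibitem{GOV} A.~Grossi, C.~Onorati and D.~C. Veniani, \emph{Symplectic birational transformations of finite order on O'Grady's sixfolds}, Kyoto J. Math. \textbf{63} (2023), 615--639; arXiv:2009.02120.

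\bibitem{HM} G.~H\"ohn and G.~Mason, \emph{The 290 fixed-point sublattices of the Leech lattice}, J. Algebra \textbf{448} (2016), 618--637.

\bibitem{Humphreys} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Huybrechts} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113; erratum, ibid. \textbf{152} (2003), 209--212.

\bibitem{Kneser} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem{Kondo} S.~Kond\=o, \emph{Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of K3 surfaces}, with an appendix by S.~Mukai, Duke Math. J. \textbf{92} (1998), 593--603.

\bibitem{Markman} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011, 257--322.

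\bibitem{MR} G.~Mongardi and A.~Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. \textbf{146} (2021), 31--68; numbering as in arXiv:1909.07173.

\bibitem{MTW} G.~Mongardi, K.~Tari and M.~Wandel, \emph{Automorphisms of generalised Kummer fourfolds}, arXiv:1512.00225.

\bibitem{Muller} S.~Muller, \emph{Classifying birational automorphisms of irreducible holomorphic symplectic manifolds}, Ph.D. thesis, Universit\"at des Saarlandes, 2025.

\bibitem{Nikulin} V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem{OGrady} K.~G. O'Grady, \emph{A new six-dimensional irreducible symplectic variety}, J. Algebraic Geom. \textbf{12} (2003), 435--505.

\bibitem{Rapagnetta} A.~Rapagnetta, \emph{Topological invariants of O'Grady's six dimensional irreducible symplectic variety}, Math. Z. \textbf{256} (2007), 1--34.

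\bibitem{Volpato} R.~Volpato, \emph{On symmetries of \(\mathcal N=(4,4)\) sigma models on \(T^4\)}, arXiv:1403.2410.

\bibitem{vdW} B.~L. van der Waerden, \emph{Die Reduktionstheorie der positiven quadratischen Formen}, Acta Math. \textbf{96} (1956), 265--309.

\end{thebibliography}

\end{document}
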